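\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}

\title{Fourier Partitions of Measures via Zero Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Simon gives a polynomial criterion for annihilating prescribed Fourier transforms of measures by a family of complex regular fans. Its proof computes a Chern class in the cohomology of a finite abelian group. We give a short proof for all finite abelian groups whose only topological tools are Sard's theorem and the Rouch\'e property of the Brouwer degree. A coefficient of the polynomial counts the zeros of an explicit map. If the desired partition did not exist, the same number would be a signed count of free orbits of cyclic groups, each weighted by its size, and the criterion rules this out.
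\end{abstract}

\maketitle

\section{Introduction}

Measure partition problems ask when several measures on Euclidean space can be divided evenly by regions of a prescribed shape. The Ham Sandwich Theorem settles the case of one hyperplane, and Gr\"unbaum's problem \cite{Gr} concerns the orthants of several (see, e.g., \cite{MVZ, Ra}). Simon \cite{Si15}, building on \cite{Si13}, studied complex analogues in which the hyperplanes are replaced by regular fans. The regions are then indexed by a finite abelian group $G$, each measure becomes a function on $G$, and equipartitions are expressed by the vanishing of Fourier transforms.

The main theorem of that paper \cite[Theorem 3.1]{Si15} guarantees such vanishing whenever a certain product of linear forms lies outside a monomial ideal. It is proved by identifying this product with a top Chern class, which requires classifying spaces, the integral cohomology rings of lens spaces, and the K\"unneth and Whitney formulas. We know of no other proof in this generality, and related criteria in the recent paper \cite{Si26} also rest on characteristic classes.

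\subsection{A Counting Approach}
We replace this calculation by counting the zeros of one map $\C^n\to\C^n$ in two ways. The map is the sum of the test map, suitably weighted, and a model built from values of one-variable polynomials. On a large sphere only the model is visible, so the signed number of zeros is that of the model, which is a coefficient of Simon's polynomial. On a central product of balls the test map dominates. If it never vanishes, all zeros lie outside this product, and there they come in free orbits of the cyclic factors of $G$.

Several of the ingredients are classical. Comparison with a model map goes back at least to B\'ar\'any's proof of the Borsuk--Ulam theorem \cite{Ba}; see \cite{Kl, Mu} for recent uses. Making an equivariant map regular and grouping its zeros into orbits is a standard way to prove congruences for degrees \cite{Gro, KB}. The number of zeros of our model is a multihomogeneous B\'ezout number, and products of linear forms are familiar from homotopy methods for polynomial systems \cite{Li, MS}.

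The closest precedents concern real representations of $Z_2^k$. Ramos \cite{Ra} obtained a parity criterion on products of balls using generic piecewise linear maps. Chan, Chen, Frick, and Hull \cite{CCFH} reproved it by induction, using products of coordinate functions and a congruence theorem from \cite{KB}. The boundary of a product of balls has a different symmetry on each face, and what shortens the argument here is to count in the \emph{exterior}, where each of these symmetries holds on an open set. We need no triangulation, induction, analysis of corners, or prior Borsuk--Ulam or congruence theorem.

\subsection{Summary of Results}
Section 2 states Simon's theorem (Theorem \ref{main}) and gives two examples. Section 3 proves it in full, with no restriction on the orders of the cyclic factors, by way of a Borsuk--Ulam statement (Proposition \ref{BU}). The separate quaternionic example of \cite[Section 6]{Si15} is not considered.

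\section{Fan Partitions and Their Fourier Transforms}

Let $d,k,n\geq1$ and $G=Z_{q_1}\times\cdots\times Z_{q_k}$, where $q_j\geq 2$ and $Z_q$ is the group of $q$-th roots of unity. The characters of $G$ are $\chi_\epsilon(g)=\prod_j g_j^{\epsilon_j}$, where $\epsilon\in\bigoplus_j\Z_{q_j}$. We always represent $\epsilon_j$ by an integer with $0\leq\epsilon_j<q_j$.

The plane is divided into the $q$ sectors $S_q(\omega)=\{t\omega e^{i\theta}\mid t\geq0,\ |\theta|\leq\pi/q\}$, $\omega\in Z_q$. A non-zero pair $x_j=(\mathbf a_j,w_j)\in\C^d\times\C$ defines the affine function
\[
\ell_{x_j}(\mathbf u)=\langle\mathbf u,\mathbf a_j\rangle+\overline{w_j},\qquad\text{where }\ \langle\mathbf u,\mathbf a\rangle=\textstyle\sum_i u_i\overline{a_i}.
\]
If $\mathbf a_j\neq0$, the preimage under $\ell_{x_j}$ of the boundaries of the $q_j$ sectors is a \emph{complex regular $q_j$-fan}. If $\mathbf a_j=0$, the fan is \emph{at infinity}, and we require the constant $\overline{w_j}$ to be interior to a sector. A tuple $x=(x_1,\ldots,x_k)$ thus gives a \emph{fan partition} of $\C^d$, with regions
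\[
\mathcal R_g(x)=\{\mathbf u\in\C^d\mid \ell_{x_j}(\mathbf u)\in S_{q_j}(g_j)\text{ for all }j\},\qquad g\in G.
\]
It is \emph{non-trivial} if some $\mathbf a_j\neq0$. Rotating the sectors or changing the sign of $w_j$ gives the same class of partitions.

As in \cite{Si15}, a \emph{measure} is finite, non-negative, and absolutely continuous, and a \emph{complex measure} is $\mu'+i\mu''$ for a pair of measures $\mu',\mu''$. The Fourier transforms of complex measures $\mu_1,\ldots,\mu_n$ with respect to a fan partition are
\begin{equation}\label{transform}
c_{r,\epsilon}(x)=\frac1{|G|}\sum_{g\in G}\mu_r(\mathcal R_g(x))\,\overline{\chi_\epsilon(g)}.
\end{equation}

\begin{theorem}[Simon {\cite[Theorem 3.1]{Si15}}]\label{main}
Let $\epsilon_r=(\epsilon_{r,1},\ldots,\epsilon_{r,k})\in\bigoplus_j\Z_{q_j}$ for $1\leq r\leq n$. Suppose that the class of
\begin{equation}\label{poly}
f(b_1,\ldots,b_k)=\prod_{r=1}^n(\epsilon_{r,1}b_1+\cdots+\epsilon_{r,k}b_k)
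\end{equation}
in $\Z[b_1,\ldots,b_k]/(q_1b_1,\ldots,q_kb_k)$ lies outside the ideal $(b_1^{d+1},\ldots,b_k^{d+1})$. Then any complex measures $\mu_1,\ldots,\mu_n$ on $\C^d$ admit a non-trivial fan partition $x$ with $c_{r,\epsilon_r}(x)=0$ for all $r$.
\end{theorem}

The proof occupies Section 3. To illustrate, we recall two equipartitions from \cite{Si15}; for real measures, $c_{r,-\epsilon}=\overline{c_{r,\epsilon}}$, so only half of the non-trivial characters need be considered. For $G=Z_9$ and $\epsilon=1,2,3,4$ one has $f=24b_1^4$. Since $9\nmid24$, every measure on $\C^4$ is equipartitioned by a $9$-fan. For $G=Z_3^2$, using each of $(1,0),(0,1),(1,1),(2,1)$ twice gives $b_1^4b_2^4$ the coefficient $13$. Since $3\nmid13$, any two measures on $\C^4$ are equipartitioned by a pair of $3$-fans. In our proof, $24$ and $13$ are the numbers of zeros of the respective model maps.

\begin{remark}
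The proof also covers arbitrary complex $L^1$ densities, provided that some $\mu_r(\C^d)\neq0$. This proviso, which in the convention above holds unless every $\mu_r$ is zero, cannot be dropped. Take $d=k=n=1$, $q_1=2$, $\epsilon_1=1$, and the density $ue^{-|u|^2}$ on $\C$. The half-plane $\operatorname{Re}(u\overline\omega)\geq t$, $|\omega|=1$, has mass $\frac{\sqrt\pi}{2}\omega e^{-t^2}\neq0$, and its complement has the opposite mass. So no line annihilates the transform.
\end{remark}

\section{Proof of Theorem \ref{main}}

We first reduce to a statement on equivariant maps, by the same test map as in \cite{Si15}. Given non-negative integers $n_1,\ldots,n_k$ with sum $n$, put
\[
Y=\prod_{j=1}^k(\C^{n_j}\times\C),\qquad
X=\{x\in Y\mid x_j=(\mathbf a_j,w_j)\neq0\text{ and }w_j\in\R_{\geq0}\cdot Z_{q_j}\text{ for all }j\}.
\]
The group $G$ acts on both by $gx=(g_1x_1,\ldots,g_kx_k)$. A map $h$ from either space to $\C^n$ is \emph{equivariant} if $h(gx)=\rho(g)h(x)$, where $\rho=\chi_{\epsilon_1}\oplus\cdots\oplus\chi_{\epsilon_n}$. Let $N$ be the coefficient of $b_1^{n_1}\cdots b_k^{n_k}$ in the integer polynomial \eqref{poly}. The condition we need is
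\begin{equation}\label{cond}
N\notin\sum_{j\,:\,n_j>0}q_j\Z.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
A term of $f$ which violates \eqref{cond}, or which has some $n_j>d$, lies in the ideal generated by the $q_jb_j$ and the $b_j^{d+1}$. So the hypothesis provides $n_1,\ldots,n_k\leq d$ with sum $n$ satisfying \eqref{cond}. Regard each $\C^{n_j}$ as a subspace of $\C^d$, and define
\[
h:X\to\C^n,\qquad h(x)=(c_{1,\epsilon_1}(x),\ldots,c_{n,\epsilon_n}(x)).
\]

Fix $x\in X$. For almost every $\mathbf u$, each $\ell_{x_j}(\mathbf u)$ is interior to a sector: if $\mathbf a_j\neq0$ the fan is a null set, and if $\mathbf a_j=0$ then $\overline{w_j}\neq0$ lies on the axis of a sector. The region containing such a $\mathbf u$ keeps its index under small changes of $x$, so $h$ is continuous by dominated convergence. Since $\mathcal R_g(\gamma x)=\mathcal R_{\gamma g}(x)$ for $\gamma\in G$, formula \eqref{transform} shows that $h$ is equivariant. By Proposition \ref{BU} below, $h(x)=0$ for some $x\in X$.

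If all the $\mu_r$ are zero, the theorem is immediate. Otherwise some $\mu_r(\C^d)\neq0$. In a trivial partition one region is $\C^d$ and the rest are empty, which gives $|c_{r,\epsilon_r}|=|\mu_r(\C^d)|/|G|\neq0$. Hence $x$ is non-trivial.
\end{proof}

\begin{proposition}\label{BU}
If \eqref{cond} holds, then every continuous equivariant map $h:X\to\C^n$ has a zero.
\end{proposition}

We use two textbook facts, neither involving a group action. Identify $\C^n$ with $\R^{2n}$, and call a smooth map $F:\C^n\to\C^n$ \emph{regular} if its real Jacobian determinant $\det DF$ is non-zero at every zero. If $F$ is regular and has no zero on the boundary of an open ball $\Omega$, its \emph{degree} is the finite sum
\[
\deg(F,\Omega)=\sum_{z\in\Omega,\ F(z)=0}\sgn\det DF(z).
\]
\begin{itemize}
\item[(R)] (Rouch\'e property, \cite[Chapter 1]{De}.) If $F_0$ and $F_1$ are regular and $|F_1-F_0|<|F_0|$ on $\partial\Omega$, then $\deg(F_1,\Omega)=\deg(F_0,\Omega)$.
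\item[(S)] (Sard's theorem with parameters, \cite[Chapter 2, \S3]{GP}.) If $V$ is a finite-dimensional vector space and $(z,v)\mapsto F_v(z)$ is a smooth submersion $\C^n\times V\to\C^n$, then $F_v$ is regular for almost every $v$.
\end{itemize}

Write $z\in\C^n$ as $(z_1,\ldots,z_k)$ with $z_j\in\C^{n_j}$, and let $G$ act by $gz=(g_1z_1,\ldots,g_kz_k)$. Fix a smooth $\beta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Define the smooth map
\[
\iota:\C^n\to X\subset Y,\qquad \iota(z)_j=(z_j,\beta(|z_j|)).
\]
Viewing $Z_{q_j}$ as a subgroup of $G$, we have
\begin{equation}\label{sym}
\iota(gz)=g\,\iota(z)\qquad\text{whenever } g\in Z_{q_j}\text{ and }|z_j|>1.
\end{equation}
Let $V$ be the finite-dimensional space of complex polynomial maps $v:Y\to\C^n$ whose $r$-th coordinate is homogeneous of degree $\epsilon_{r,j}$ in $x_j$, for all $r$ and $j$. Every $v\in V$ is equivariant. The following count is carried out in Section \ref{count}.

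\begin{lemma}\label{model}
There is a $P\in V$ such that $P\circ\iota$ has exactly $N$ zeros. Each has $|z_j|<\frac12$ for all $j$, and the Jacobian determinant at each is positive.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{BU}]
Suppose that $h$ has no zero. Let
\[
B=\{z\mid |z_j|\leq1\text{ for all }j\}\ \subset\ \Omega=\{z\mid |z|^2<k+1\}.
\]
Approximate $h$ uniformly on the compact set $G\cdot\iota(B)$ by a map $h_0:Y\to\C^n$ which is polynomial in the real coordinates. The average $H(x)=|G|^{-1}\sum_g\rho(g)^{-1}h_0(gx)$ is smooth and equivariant on $Y$, and approximates $h$ at least as well. So we may assume that $H$ has no zero on $\iota(B)$. Choose $\lambda>0$ with $\lambda|H\circ\iota|>|P\circ\iota|$ on $B$, and for $v\in V$ set
\[
F_v(z)=v(\iota(z))+\lambda\,(k+1-|z|^2)\,H(\iota(z)).
\]
Since $k+1-|z|^2\geq1$ on $B$, the map $F_P$ has no zero on $B$. On $\partial\Omega$ it equals $P\circ\iota$, which has no zero there. By compactness, every $v$ near $P$ satisfies
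\begin{equation}\label{near}
F_v\neq0\ \text{ on }B,\qquad |F_v-P\circ\iota|<|P\circ\iota|\ \text{ on }\partial\Omega.
\end{equation}
For each $z$ the linear map $v\mapsto v(\iota(z))$ is onto $\C^n$: choose a non-zero coordinate of each $\iota(z)_j$, and use monomials in these coordinates. Thus (S) gives a $v$ satisfying \eqref{near} for which $F=F_v$ is regular. By (R) and Lemma \ref{model},
\[
\deg(F,\Omega)=\deg(P\circ\iota,\Omega)=N.
\]

Now count the zeros of $F$ in $\Omega$ directly. None is in $B$, so each has $|z_j|>1$ for some $j$. Let $A_j$ consist of those for which $j$ is the least such index; it is empty if $n_j=0$. By \eqref{sym},
\[
F(gz)=\rho(g)F(z)\qquad\text{for } g\in Z_{q_j},\ \text{ on the open set }\{|z_j|>1\}.
\]
Multiplication by $g$ preserves every $|z_i|$, so $Z_{q_j}$ acts on $A_j$, and it acts freely because $z_j\neq0$. Both $g$ and $\rho(g)$ are unitary and so have real determinant $1$. By the chain rule, $\det DF$ is constant on each orbit. Hence $A_j$ contributes a multiple of $q_j$ to $\deg(F,\Omega)=N$, contradicting \eqref{cond}.
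\end{proof}

\subsection{Zeros of the Model Map}\label{count}
It remains to construct $P$. This uses only that a non-zero polynomial of degree at most $m$ has at most $m$ roots.

\begin{proof}[Proof of Lemma \ref{model}]
Associate with $x_j=(\mathbf a_j,w_j)\in\C^{n_j}\times\C$ the polynomial
\[
p_j(T)=a_{j,1}+a_{j,2}T+\cdots+a_{j,n_j}T^{n_j-1}+w_jT^{n_j}.
\]
Choose distinct \emph{nodes} $\tau_{r,j,s}\in\C$, for $1\leq r\leq n$, $1\leq j\leq k$, and $1\leq s\leq\epsilon_{r,j}$. Take them so close to $0$ that, for any monic polynomial of degree at most $n$ whose roots are nodes, the vector of non-leading coefficients has norm less than $\frac12$. Define $P\in V$ by
\[
P_r(x)=\prod_{j=1}^k\prod_{s=1}^{\epsilon_{r,j}}p_j(\tau_{r,j,s}),\qquad 1\leq r\leq n.
\]

Suppose that $P(x)=0$ at $x=\iota(z)$. Each of the $n$ products $P_r$ has a vanishing factor. On the other hand $p_j\neq0$, so $p_j$ accounts for at most $n_j$ vanishing factors, and $\sum_jn_j=n$. Therefore each $P_r$ has exactly one vanishing factor, and each $p_j$ accounts for exactly $n_j$. The zero thus determines a \emph{selection}: a choice of one node $\tau_{r,j,s}$ for each $r$, such that each middle index $j$ occurs $n_j$ times. Expanding \eqref{poly} shows that there are exactly $N$ selections.

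Given a selection, let $m_j$ be the monic polynomial of degree $n_j$ whose roots are the selected nodes with middle index $j$. A zero with this selection must have $p_j=\beta(|z_j|)\,m_j$. By the choice of nodes this forces $|z_j|<\frac12$, so $\beta(|z_j|)=1$ and $p_j=m_j$. Conversely, taking $z_j$ to be the vector of non-leading coefficients of $m_j$ gives a zero with this selection. So there are exactly $N$ zeros.

Near such a zero every $p_j$ is monic of degree $n_j$. By Lagrange interpolation, the selected factors $y_1,\ldots,y_n$ of $P_1,\ldots,P_n$ are then complex affine coordinates in $z$, centered at the zero. Moreover $P_r\circ\iota=u_ry_r$, where $u_r$, the product of the remaining factors, is holomorphic and does not vanish at the zero. The derivative there is thus an invertible complex-linear map, and its real determinant is positive.
\end{proof}

\begin{thebibliography}{99}

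\bibitem{Ba} I. B\'ar\'any. Borsuk's Theorem through Complementary Pivoting, \textit{Math. Programming}, Vol. 18 (1980) 84--88.

\bibitem{CCFH} Y.H. Chan, S. Chen, F. Frick, and J.T. Hull. Borsuk--Ulam Theorems for Products of Spheres and Stiefel Manifolds Revisited, arXiv:1902.00935.

\bibitem{De} K. Deimling. \textit{Nonlinear Functional Analysis}, Springer-Verlag (1985).

\bibitem{Gro} W. Gromes. Ein einfacher Beweis des Satzes von Borsuk, \textit{Math. Z.}, Vol. 178 (1981) 399--400.

\bibitem{Gr} B. Gr\"unbaum. Partitions of Mass-Distributions and of Convex Bodies by Hyperplanes, \textit{Pacific J. Math.}, Vol. 10 (1960) 1257--1261.

\bibitem{GP} V. Guillemin and A. Pollack. \textit{Differential Topology}, Prentice-Hall (1974).

\bibitem{Kl} B. Klartag. Convex Geometry and Waist Inequalities, arXiv:1608.04121.

\bibitem{KB} A. Kushkuley and Z. Balanov. \textit{Geometric Methods in Degree Theory for Equivariant Maps}, Lecture Notes in Math., Vol. 1632, Springer-Verlag (1996).

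\bibitem{Li} T.Y. Li. Numerical Solution of Multivariate Polynomial Systems by Homotopy Continuation Methods, \textit{Acta Numerica}, Vol. 6 (1997) 399--436.

\bibitem{MVZ} P. Mani-Levitska, S. Vre\'cica, and R. \v Zivaljevi\'c. Topology and Combinatorics of Partitions of Masses by Hyperplanes, \textit{Adv. Math.}, Vol. 207 (2006) 266--296.

\bibitem{MS} A. Morgan and A. Sommese. A Homotopy for Solving General Polynomial Systems that Respects $m$-Homogeneous Structures, \textit{Appl. Math. Comput.}, Vol. 24 (1987) 101--113.

\bibitem{Mu} O.R. Musin. Borsuk--Ulam Type Theorem for the Orthogonal Group and Orthogonal Four-Partitions, arXiv:2609.09688.

\bibitem{Ra} E.A. Ramos. Equipartition of Mass Distributions by Hyperplanes, \textit{Discrete Comput. Geom.}, Vol. 15 (1996) 147--167.

\bibitem{Si13} S. Simon. $G$-Ham Sandwich Theorems: Balancing Measures by Finite Subgroups of Spheres, \textit{J. Combin. Theory Ser. A}, Vol. 120 (2013) 1906--1912.

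\bibitem{Si15} S. Simon. Measure Equipartitions via Finite Fourier Analysis, \textit{Geom. Dedicata}, Vol. 179 (2015) 217--228. arXiv:1403.7094.

\bibitem{Si26} S. Simon. Topological Tverberg Theorems for Products of Polytopes, arXiv:2608.02979.

\end{thebibliography}

\end{document}
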